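# Universal averaging sets of linear size for non-uniform measures

Claude

*Autonomous unpublished manuscript*

## Abstract

The uniform average of a quantum state over a compact symmetry group is known to equal a finite sum with $N$ terms, where $N$ is the dimension of the algebra spanned by the representation. For non-uniform measures the general bound on the number of unitary operations needed has been $N^2-N+1$. We prove that $O(N)$ equally weighted unitaries reproduce the average exactly whenever the density is bounded above and below. For an arbitrary measure containing a fixed fraction of the Haar measure, $O(N\log^2N)$ unitaries suffice. The constants depend neither on the group nor on the representation. The first bound is optimal up to a constant factor, and without an assumption on the measure $\Omega(N^2)$ unitaries can be necessary. We also treat non-uniform Cartan averages over reductive groups, and show that the mixed-unitary ball around a twirling channel has a dimension-independent radius.

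## 1 Introduction

### 1.1 General remarks

A finite averaging set replaces an integral over a symmetry group by a finite sum. Unitary designs do this with elements of the group itself [1].

Markiewicz and Schlichtholz [2] obtained smaller sets by allowing other operators that respect the decomposition into irreducible representations. Their sets have $N=\sum_kd_k^2$ elements, where $d_k$ are the dimensions of the inequivalent irreducible components. Each element is unitary on one isotypic subspace and vanishes on the others. The construction was applied to channels in [3]. For compact groups, Girard and Levick [4] showed that $N$ operators unitary on the whole space suffice as well; see also [5].

These results all rest on Schur's lemma, so they require the Haar measure on the compact part of the group. The extension to other measures is posed as an open problem in [2], and it is the subject of this work.

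### 1.2 Averaging quantum states with non-uniform measures

Let $\pi$ be a finite-dimensional unitary representation of a compact group $\mathcal K$, with normalized Haar measure $dK$. A probability measure $\mu$ on $\mathcal K$ defines the channel
$$\mathcal T_\mu(\rho)=\int\pi(K)\rho\,\pi(K)^*\,d\mu(K).$$
We write $\mathcal T_{\mathcal K}$ when $\mu=dK$.

For a reductive group with Cartan decomposition $\mathcal G=\mathcal K\mathcal A\mathcal K$ we consider
$$\mathcal T_f(\rho)=\int f(K,A,K')\,\pi(KA_{\rm n}K')\,\rho\,\pi(KA_{\rm n}K')^*\,dK\,dA\,dK'.$$
Here $A_{\rm n}=A/\|A\|$, and $dA$ is any probability measure on $\mathcal A$. The setting of [2] is $f=1$.

### 1.3 Finite averaging

We look for exact identities
$$\mathcal T_\mu(\rho)=\sum_{j=1}^Qw_j\,U_j\rho\,U_j^*,\tag{1}$$
with unitaries $U_j$ and probabilities $w_j$. Carathéodory-type arguments give $Q\le N^2-N+1$ [6,7]. Spectral sparsification [8,9] needs only linearly many terms, but it is approximate.

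Our main step is to construct a set of $O(N)$ unitaries whose deformations absorb exactly any error of small constant size in operator norm. Adding this set to a sparsification makes the latter exact.

Throughout, $C$ and $c$ are positive absolute constants, which may change from line to line.

## 2 Universal averaging with non-uniform measures

### 2.1 The algebra of a representation and Choi operators

The span of $\pi(\mathcal K)$ is an algebra $\mathfrak A\cong\bigoplus_{k\in\mathcal I}M_{d_k}$ of dimension $N$. The unitaries in our averaging sets belong to $\mathfrak A$, and so are unitary on the whole representation space. We make $\mathfrak A$ a Hilbert space by
$$\langle x,y\rangle=\tau(x^*y),\qquad \tau(x)=\sum_kd_k\operatorname{tr}x_k .$$
The star is the adjoint in the algebra, and $\dagger$ is the adjoint of a map between Hilbert spaces. We write $\mathsf L_a,\mathsf R_a$ for left and right multiplication by $a$, and $P_k$ for the projection onto the $k$-th block.

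A completely positive map with Kraus operators $x_a\in\mathfrak A$ corresponds bijectively to the positive operator $J=\sum_a|x_a\rangle\langle x_a|$ on $\mathfrak A$. This is a rescaled Choi matrix, and we call it the Choi operator. By Schur orthogonality, the Choi operator of $\mathcal T_{\mathcal K}$ is the identity $I$. That of $\mathcal T_\mu$ is denoted by $J_\mu$. A *mixture of unitaries* is a convex combination of operators $|U\rangle\langle U|$ with $U\in\mathfrak A$ unitary.

Identify $M_{d_k}$ with $\mathbb C^{d_k}\otimes\mathbb C^{d_k}$. Let $\mathcal V$ be the space of Hermitian operators $E$ on $\mathfrak A$ for which both partial traces of every $P_kEP_k$ vanish. The orthogonal projection onto $\mathcal V$ is
$$\Pi=(1-\mathbb E_{\mathsf L})(1-\mathbb E_{\mathsf R}),$$
where $\mathbb E_{\mathsf L}$ and $\mathbb E_{\mathsf R}$ average the conjugations by $\mathsf L_u$ and $\mathsf R_u$ over all unitaries $u\in\mathfrak A$.

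We call $J$ *balanced* if $J-I\in\mathcal V$. Positive balanced operators correspond to unital channels. In particular, mixtures of unitaries are balanced.

The following proposition is the core of the paper. It is proved in Appendix A.

**Proposition 1.** *There are absolute constants $L,C_0,c_0$ such that every $\mathfrak A$ admits a balanced operator $0\le\bar J\le3I$ with two properties.*

1. *$I=\frac13\bar J+\frac23J'$, where $J'$ is a mixture of unitaries.*
2. *For every integer $M\ge C_0N$ and every $E\in\mathcal V$ with $\|E\|\le c_0$, the operator $\bar J+E$ is a uniform mixture of $LM$ unitaries.*

We also need two sparsification theorems. Let $J$ be a positive combination of operators $|x_i\rangle\langle x_i|$ on $\mathbb C^N$. Integrals reduce to such combinations by Carathéodory's theorem.

* **(S1)** [9, Thm 1.1]. Suppose the $x_i$ have equal norms and $0<\eta<\|J\|$. Then there are $\lambda>0$ and a multiset of at most $C\|J\|\operatorname{Tr}J/\eta^2$ indices, over which $\|\lambda\sum|x_i\rangle\langle x_i|-J\|\le\eta$.
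* **(S2)** [8,9]. For $0<\epsilon<1$, some positive combination $\tilde J$ of at most $CN/\epsilon^2$ of the $|x_i\rangle\langle x_i|$ satisfies $(1-\epsilon)J\le\tilde J\le J$.

### 2.2 Main result – finite averaging theorem for non-uniform measures

**Theorem 1.** *Let $\mu\ge\delta\,dK$ with $\delta>0$, and put $\kappa=\|J_\mu\|$. If $\mu$ has a bounded density, $\kappa$ is at most its supremum.*

*(a) Identity (1) holds with equal weights and $Q\le C\kappa N/\delta^2$.*

*(b) For any value of $\kappa$, identity (1) holds with $Q\le CN\log^2(2N)/\delta^2$.*

*(c) Every identity (1) has $Q\ge N$.*

We prove it together with a statement about general unital channels.

**Theorem 2.** *Let $\Phi$ be a unital channel with Kraus operators in $\mathfrak A$ and Choi operator $J$.*

*(a) If $\|J-I\|\le c$, then $\Phi$ is a uniform mixture of at most $CN$ unitary channels.*

*(b) If $0\le p\le c/\log(2N)$, then $(1-p)\mathcal T_{\mathcal K}+p\Phi$ is a mixture of at most $CN\log(2N)$ unitary channels.*

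**Proof of Theorems 1 and 2.** Since $J_\mu\ge\delta I$, the rank of $J_\mu$ is $N$. This gives Theorem 1(c).

*Step 1: making a sparsification exact.* We prove the following claim for a small absolute constant $c_1$. It contains Theorem 1(a), and for $\delta=1$ it gives Theorem 2(a).

> Let $J$ be balanced, let $J_1$ be a mixture of unitaries, and suppose $\|J-\delta I-(1-\delta)J_1\|\le c_1\delta$. Then $J$ is a uniform mixture of at most $C\|J\|N/\delta^2$ unitaries.

Put $\kappa=\|J\|$, $\eta=c_1\delta$ and $\theta=\delta/3$. Note that $\kappa\ge1$, because $\operatorname{Tr}J=N$. By Proposition 1,
$$\delta I+(1-\delta)J_1=\theta\bar J+J_2,$$
where $J_2$ is $1-\theta$ times a mixture of unitaries and $\|J_2\|\le2\kappa$.

By (S1) there are $m\le C\kappa N/\eta^2$ unitaries $V_i$ and $\lambda>0$ with
$$\|\lambda\Sigma-J_2\|\le\eta,\qquad \Sigma=\sum_{i=1}^m|V_i\rangle\langle V_i| .$$
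Taking traces gives $|\lambda m-(1-\theta)|\le\eta$, so $\lambda\ge1/(2m)$. Repeat every $V_i$ the same number of times and divide $\lambda$ by that number. In this way we may assume $\lambda_0/2\le\lambda\le\lambda_0$, where $\lambda_0=c'\eta^2/(\kappa N)$ and $c'$ is a small absolute constant.

Let $M=\lceil(1/\lambda-m)/L\rceil$, $Q=m+LM$ and $\theta'=LM/Q$. Then $1\le\lambda Q\le1+L\lambda$. For small $c_1$ and $c'$ it follows that
$$M\ge\frac{\theta-\eta}{L\lambda}\ge C_0N,\qquad|\theta'-\theta|\le2\eta,\qquad\|\Sigma/Q-\lambda\Sigma\|\le\eta .$$

Define $E$ by $J=\Sigma/Q+\theta'(\bar J+E)$. Then $E\in\mathcal V$ and $\theta'\|E\|\le9\eta$, so $\|E\|\le36c_1\le c_0$. Proposition 1 writes $\bar J+E$ as a uniform mixture of $LM$ unitaries. Hence $J$ is a uniform mixture of $Q\le C\kappa N/\delta^2$ unitaries.

*Step 2: Theorem 2(b).* Fix a small absolute constant $s$ and put $m=\lceil N/s^2\rceil$. Write $2pJ=\sum_{a=1}^N|x_a\rangle\langle x_a|$, so that $\sum x_a^*x_a=\sum x_ax_a^*=2p\,1$.

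We first flatten the Kraus operators by a random rotation, an idea also used in [10]. With independent random signs $\sigma_a$, set
$$y_j=\sum_a\sigma_ae^{2\pi i aj/m}x_a\quad(j=1,\dots,m),\qquad\text{so that}\qquad \frac1m\sum_j|y_j\rangle\langle y_j|=2pJ .$$
The matrix Rademacher inequality [11] gives $\Pr(\|y_j\|>s)\le2Ne^{-s^2/4p}$. For $p\le c/\log(2N)$ we can therefore fix signs with $\|y_j\|\le s$ for all $j$.

For a unitary $V$ define
$$\Gamma_j(V)=(1-y_jy_j^*)^{1/2}\,V(1+y_j^*V)^{-1}(1-y_j^*y_j)^{1/2}.$$
Then $y_j+\Gamma_j(V)$ is the operator Möbius transform of $V$, which is unitary [12].

Expand the inverse in a geometric series. The term of degree $r\ge1$ in $V$ has operator norm at most $s^{r-1}$, is $rs^{r-1}$-Lipschitz in the Hilbert norm, and has Haar mean zero. Thus $\Gamma_j(V)-V$ is centered and $Cs$-Lipschitz. For independent Haar unitaries $V_j\in\mathfrak A$, facts (F1) and (F2) of Appendix A give
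$$\mathbb E\Big\|\frac1m\sum_j|\Gamma_j(V_j)\rangle\langle\Gamma_j(V_j)|-I\Big\|\le Cs .$$

Let $\ell=\lceil\log_2N\rceil+1$. Let $J_3$ be the uniform mixture of the $m\ell$ unitaries $y_j+\Gamma_j(\omega V_j)$, where $\omega^\ell=1$. Averaging $\Gamma_j(\omega V_j)$ over $\omega$ leaves only the degrees divisible by $\ell$. The cross terms in $J_3$ therefore have total norm at most $4Ns^\ell\le4s$. So for some choice of the $V_j$,
$$\|J_3-I-2pJ\|\le Cs .$$

The operator $J_4=2[(1-p)I+pJ]-J_3$ is balanced and lies within $Cs+2p$ of $I$. By Step 1 it is a mixture of at most $CN$ unitaries. Since $(1-p)I+pJ=(J_3+J_4)/2$, Theorem 2(b) follows.

*Step 3: Theorem 1(b).* Apply (S2) to the Choi operator of the positive measure $\mu-\delta\,dK$, with $\epsilon=c\delta/\log(2N)$. This gives
$$J_\mu=\tilde J+\delta I+\epsilon'J .$$
Here $\tilde J$ involves at most $CN/\epsilon^2$ unitaries, $J$ is positive and balanced, and $0\le\epsilon'\le\epsilon$ by comparison of traces. Theorem 2(b) applies to $(\delta I+\epsilon'J)/(\delta+\epsilon')$, which completes the proof. ∎

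### 2.3 Reductive groups

Assume now that the operators $\pi(A_{\rm n})$ belong to $\mathfrak A$, as they do for holomorphic representations of complex reductive groups.

Some such assumption is needed for the formula of [2] as well. For $\mathrm{SL}(2,\mathbb R)$ on $\mathbb C^2$, the Cartan average moves population between the two $\mathrm{SO}(2)$ eigenspaces, yet it is not proportional to the depolarizing channel.

**Theorem 3.** *(a) If $|f-1|\le c$, there are $F_1,F_2\in\mathfrak A$ and $Q\le CN$ unitaries with*
$$\mathcal T_f(\rho)=\frac1Q\sum_{j=1}^Q(F_1U_jF_2)\,\rho\,(F_1U_jF_2)^*.\tag{2}$$
*(b) If $0<\delta\le f\le\kappa$, then $\mathcal T_f$ is a map of the form (2) plus a positive combination of at most $C(\kappa/\delta)^2N$ conjugations by operators $\pi(KA_{\rm n}K')$.*

**Proof.** For $f=1$, Schur's lemma shows that the Choi operator is $\mathsf L_F^2$, where $F=\bigoplus_k\sqrt{p_k}\,1$ and
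$$p_k=\frac1{d_k}\int\operatorname{tr}\big(\pi_k(A_{\rm n})\pi_k(A_{\rm n})^*\big)\,dA>0 .$$
These are the weights of [2]. In case (a) the Choi operator of $\mathcal T_f$ is therefore $\mathsf L_FJ\mathsf L_F$ with $\|J-I\|\le c$.

We balance $J$ by a Sinkhorn-type scaling. A Hermitian $X\in\mathcal V^\perp$ decomposes as $\mathsf L_a+\mathsf R_b$, with $\mathsf L_a=\mathbb E_{\mathsf R}X$ and $\|a\|,\|b\|\le2\|X\|$. Put $S_X=\mathsf L_{1+a}\mathsf R_{1+b}$ and define $h$ by
$$(1-\Pi)(S_XJS_X)=I+2X+h(X).$$
Then $\|h(0)\|\le3c$, and $h$ is $Cc$-Lipschitz on the ball $\|X\|\le3c$. For small $c$, the map $-h/2$ is a contraction of this ball. At its fixed point, $S_XJS_X$ is balanced and within $Cc$ of $I$. Theorem 2(a) now gives (2), with $F_1=F(1+a)^{-1}$ and $F_2=(1+b)^{-1}$.

For (b), apply (S2) to the density $f-\delta$ with $\epsilon=c\delta/\kappa$. The remaining Choi operator lies between $\delta\mathsf L_F^2$ and $(1+c)\delta\mathsf L_F^2$, so the preceding argument applies to it. ∎

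## 3 Examples

### 3.1 Collective averaging over compact and non-compact groups

For $\pi(U)=U^{\otimes t}$ with $U\in\mathrm U(d)$, one has $N=\binom{d^2+t-1}{t}$ [1]. Every density with values in a fixed interval $[\delta,\kappa]$ then has an exact, equally weighted averaging set of size $O_t(d^{2t})$.

Suppose next that a reference frame is lost completely with probability $\delta$, and otherwise suffers an arbitrarily distributed error. Then $O_t(\delta^{-2}d^{2t}\log^2d)$ unitaries reproduce the resulting noise.

The collective action of $\mathrm{SL}(d,\mathbb C)$ spans the same algebra. By Theorem 3, a nearly uniform Cartan average over this group equals, up to normalization, two fixed filters with one of $O_t(d^{2t})$ unitaries applied between them.

### 3.2 An average that needs quadratically many unitaries

Let $N=2n+1$, and let $\mathrm U(1)^N$ act diagonally on $\mathbb C^N$. For $\sigma\in\{\pm1\}^n$ put
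$$u(\sigma)=\Big(1,\sigma_1,\dots,\sigma_n,\tfrac{1+i\sigma_1}{\sqrt2},\dots,\tfrac{1+i\sigma_n}{\sqrt2}\Big).$$
Let $\mu$ be supported on these points. Every Kraus operator of $\mathcal T_\mu$ lies in their span, so its diagonal entries satisfy $x_{n+a}=(x_0+ix_a)/\sqrt2$. If all the entries have modulus one, this forces $x_a=\pm x_0$. Up to phases, only the $u(\sigma)$ can therefore occur in (1).

The entries of $|u(\sigma)\rangle\langle u(\sigma)|$ include the linearly independent characters $1$, $\sigma_a$ and $\sigma_a\sigma_b$ ($a<b$). The convex hull of these operators is thus a polytope of dimension at least $n(n+1)/2$. A generic point of it requires
$$Q>\frac{n(n+1)}2=\frac{N^2-1}{8}.$$

Mixtures of at most $(N^2-1)/8$ unitaries form a closed set. The bound therefore survives a slight smoothing of $\mu$ to a smooth, strictly positive density. So the dependence on $\delta$ in Theorem 1 cannot be removed.

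## 4 Comparison with known averaging sets and designs

The table compares our results with the best earlier bounds known to us.

| Problem | Earlier result | This work |
|---|---|---|
| $Q$ for a density in a fixed interval $[\delta,\kappa]$ | $N^2-N+1$ [7] | $\Theta(N)$, equal weights |
| $Q$ for any $\mu\ge\delta\,dK$, $\delta$ fixed | $N^2-N+1$ [7] | $O(N\log^2N)$ |
| Mixed-unitary radius $\Vert J-I\Vert$ in $M_d$ | $1/(d^2-1)$ [13] | absolute constant |
| Admissible weight $p$ of a unital channel on $M_d$ | $1/(d^2-1)$ [13] | $c/\log d$ |

Watrous's theorem [13] was extended to general algebras in [14], with a dimension-dependent radius. The radius in Theorem 2(a) is optimal up to a constant, because Choi operators are positive. The protocols of [10] simulate unital channels with an ancilla and postselection, whereas Theorems 1 and 2 use neither.

For the Haar measure, the saving over the lower bound for unitary $t$-designs found in [2] is a constant factor at fixed $t$. For non-uniform measures, leaving the group saves a power of the dimension, as the following count shows.

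Let $D=\Theta_t(d^{4t})$ be the dimension of the span of the operators $U^{\otimes t}\otimes\bar U^{\otimes t}$ [1]. The Choi operators of densities with values in $[\frac12,\frac32]$ form a convex set of dimension $D-1$. Mixtures of $Q$ operators $U^{\otimes t}$ depend smoothly on $Qd^2-1$ parameters. Almost every such average therefore needs
$$Q\ge D/d^2=\Omega_t(d^{4t-2})$$
group elements. Theorem 1 reproduces it with $O_t(d^{2t})$ unitaries.

## 5 Conclusions and Discussion

Exact averaging sets of size $O(N)$ exist for every compact group, every finite-dimensional representation and every density bounded above and below. At the cost of a factor $\log^2(2N)$, the lower bound on the measure is enough.

The construction is not explicit, and we have not estimated its constants. For the Haar measure itself, the explicit sets of [2,4] remain smaller. We do not know whether the logarithms in Theorem 1(b) are needed, nor what the optimal dependence on $\delta$ is.

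## Appendix A. Proof of Proposition 1

We treat the Choi operator and the unitarity constraints together as one quadratic map. The main task is to show that its derivative at a suitable random point is onto, with a dimension-independent bound.

### A.1 Notation and standard facts

Call an algebra $\bigoplus_kM_{n_k}$ with trace $\tau=\sum_k\nu_k\operatorname{tr}_k$ *admissible* if its dimension is at most $N$ and $n_k\le\nu_k\le3n_k$. A tuple $Z=(Z_1,\dots,Z_M)$ in such an algebra is viewed in two ways.

* It is an element of the $M$-fold direct sum, with trace $\tau_M=\frac1M\sum_j\tau$. Products and $*$ act entrywise. The $L^p$ norms of this algebra are written $[Z]_p$, and $\operatorname{Im}Z=(Z-Z^*)/2i$.
* It is the linear map $e_j\mapsto Z_j/\sqrt M$ from $\mathbb C^M$ to the algebra. Its Schatten norms are written $\|Z\|_p$, and $ZZ^\dagger=\frac1M\sum_j|Z_j\rangle\langle Z_j|$.

We have $\operatorname{Tr}(Y^\dagger Z)=\tau_M(Y^*Z)$. Thus $[Z]_2=\|Z\|_2$, and this one pairing makes $[\cdot]_1$ dual to $[\cdot]_\infty$ and $\|\cdot\|_1$ dual to $\|\cdot\|$.

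A *Haar tuple* consists of independent Haar unitaries of the algebra. It satisfies $I\le\mathbb E\,UU^\dagger\le3I$. The letter $g$ denotes a tuple of independent standard Gaussian vectors, and $\|\cdot\|_{\psi_2}$ is the subgaussian norm. We use the following facts, in which $\sqrt{N/M}\le\eta\le1$.

* **(F1)** If $F$ is $\ell$-Lipschitz for $\|\cdot\|_2$ and $U$ is a Haar tuple, then $\|F(U)-\mathbb EF(U)\|_{\psi_2}\le C\ell/\sqrt M$. This follows by tensorizing the logarithmic Sobolev inequality on $\mathrm U(n)$, whose constant is $6/n$ [15].
* **(F2)** Let the $Z_j$ be independent and centered, with $\|\langle v,Z_j\rangle\|_{\psi_2}\le s$ for unit vectors $v$. Then $\|ZZ^\dagger-\mathbb EZZ^\dagger\|\le Cs^2\eta$, both in expectation and with probability at least $1-2e^{-\eta^2M}$. This is Bernstein's inequality on a net [16, §4.6].
* **(F3)** Let $\mathcal Z\ni0$ be a set of tuples with $\|z\|_2\le3$, and put $\omega(\mathcal Z)=\mathbb E\sup_{z\in\mathcal Z}\operatorname{Re}\operatorname{Tr}(g^\dagger z)$. Suppose $X_0=0$ and $\|X_z-X_y\|_{\psi_2}\le C\|z-y\|_2/\sqrt M$. Then $\sup_{\mathcal Z}|X_z|\le C(\omega(\mathcal Z)+\eta)$ with probability at least $1-2e^{-\eta^2M}$. This is Talagrand's comparison inequality [16, §§8.5–8.6].
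* **(F4)** For a polar decomposition $x=v|x|$, put $\sqrt x=v|x|^{1/2}$. In any tracial algebra, $[\sqrt x-\sqrt y]_2^2\le C[x-y]_1$. If $[x]_1,[y]_1\le1$, then also $[x-y]_1\le C[\sqrt x-\sqrt y]_2$. These are Ricard's bounds for the Mazur map [17].
* **(F5)** The map $Z\mapsto(Z^\dagger Z)^{1/2}$ is $\sqrt2$-Lipschitz for $\|\cdot\|_2$ [18].

### A.2 Three estimates for Haar tuples

**Lemma A1.** *Let $U$ be a Haar tuple and $\mathcal Z$ a fixed set as in (F3). With probability at least $1-2e^{-\eta^2M}$, all $z\in\mathcal Z$ satisfy*
$$[z]_1\le C\big([\operatorname{Im}U^*z]_1+\omega(\mathcal Z)+\eta\big).$$

**Proof.** Fix a smooth odd real function $\phi$, supported in $1\le|a|\le2$, with $\int_0^\infty\phi(1/t)^2dt=1$. Put $\phi_t(a)=\phi(a/t)$. For real $a,b$, with $\sqrt{\cdot}$ extended as an odd function,
$$\int_0^\infty|\phi_t(a)-\phi_t(b)|^2dt\le C|\sqrt a-\sqrt b|^2,\qquad\int_0^\infty|\phi_t(a)-\phi_t(b)|^2\,t\,dt\le C|a-b|^2 .$$
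To see this, use scaling and symmetry to assume $a=1$ and $|b|\le1$. For $b\le\frac12$ both integrals are bounded and the right sides are bounded below. For $b>\frac12$ only $t\in[\frac14,1]$ contributes, and there $\phi_t$ is $C$-Lipschitz.

For odd $f$ and $x=v|x|$, set $f(x)=vf(|x|)$. Given $x$ and $y$, the spectral projections of their Hermitian dilations define a positive measure $\nu$ on $\mathbb R^2$ such that
$$[f(x)-f(y)]_2^2=\int|f(a)-f(b)|^2d\nu(a,b)$$
for all odd $f$. The scalar bounds and (F4) therefore give
$$\int[\phi_t(x)-\phi_t(y)]_2^2\,dt\le C[x-y]_1,\qquad\int[\phi_t(x)-\phi_t(y)]_2^2\,t\,dt\le C[x-y]_2^2.\tag{A1}$$
Also $\int[\phi_t(x)]_2^2dt=[x]_1$.

Define
$$X_z=\operatorname{Re}\int\tau_M\big(U^*\phi_t(z)U^*\phi_t(z)\big)\,dt .$$
The tuple $z'=Uz^*U$ satisfies $\phi_t(z')=U\phi_t(z)^*U$ and $[z-z']_1=2[\operatorname{Im}U^*z]_1$. Hence
$$[z]_1-X_z=\frac12\int[\phi_t(z)-\phi_t(z')]_2^2\,dt\le C[\operatorname{Im}U^*z]_1.\tag{A2}$$

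It remains to bound $X_z$. The symmetry $U\mapsto iU$ shows that $\mathbb EX_z=0$. Moreover $X_z-X_y=\operatorname{Re}b(U^*,U^*)$ for the symmetric bilinear form
$$b(R,S)=\int\tau_M\big(R\Delta_tS\phi_t(z)+R\phi_t(y)S\Delta_t\big)dt,\qquad\Delta_t=\phi_t(z)-\phi_t(y).$$
By the Cauchy–Schwarz inequality, its first term is at most
$$[S]_\infty\Big(\int[\Delta_t]_2^2\,t\,dt\Big)^{1/2}\Big(\int[\phi_t(z)R]_2^2\,\frac{dt}t\Big)^{1/2}\le C[S]_\infty[z-y]_2[R]_2 .$$
Here we used (A1) and the operator bound $\int\phi_t(z)^*\phi_t(z)\,dt/t\le C$. The second term is estimated in the same way.

Taking $R=(U-U')^*$ and $S=(U+U')^*$ shows that $X_z-X_y$ is a $C\|z-y\|_2$-Lipschitz function of $U$. Now (F1), (F3) and (A2) prove the lemma. ∎

The unit ball of $\|\cdot\|_1$ has $\omega=\mathbb E\|g\|\le C$ when $M\ge N$. So, by homogeneity, with probability at least $1-2e^{-M}$,
$$[z]_1\le C\big([\operatorname{Im}U^*z]_1+\|z\|_1\big)\quad\text{for all }z.\tag{A3}$$

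In the next two lemmas, $X$ and $Y$ are independent Haar tuples in admissible algebras $\mathfrak B_1$ and $\mathfrak B_2$, and $M\ge CN$. Each inequality holds with probability at least $1-Ce^{-cM}$, simultaneously for all linear maps $W:\mathfrak B_2\to\mathfrak B_1$ and all tuples $z$ in $\mathfrak B_1$.

**Lemma A2.** $\|W\|_1\le C\big([z]_1+\|z-WY\|_1\big)$.

**Proof.** Let $\mathcal Z=\{z:\|z\|_1\le1,\ [z]_1\le\epsilon\}$. We first estimate $\omega(\mathcal Z)$. Let $h$ consist of those matrix blocks of $g$ whose operator norm exceeds $R$, the other blocks being set to zero. Then $\omega(\mathcal Z)\le R\epsilon+\mathbb E\|h\|$.

A block of $g$ has expected norm at most $C$, so it is retained with probability at most $C/R$. The blocks of $h$ are independent and symmetric, and their linear functionals are dominated in modulus by those of $g$. Hence (F2) applies to $h$ with $s=C$, and the Cauchy–Schwarz inequality gives $\|\mathbb Ehh^\dagger\|\le CR^{-1/2}$. Thus
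$$\omega(\mathcal Z)\le R\epsilon+C(R^{-1/2}+\eta)^{1/2}.$$

In this proof write $|z|=(z^\dagger z)^{1/2}$. By (F5) and (F1), the process $\operatorname{Tr}\big(|z|(|Y|-\mathbb E|Y|)\big)$ satisfies the hypothesis of (F3). Operator concavity gives $\mathbb E|Y|\le(\mathbb EY^\dagger Y)^{1/2}\le\sqrt{3N/M}$.

Choose the absolute constant $R$ large, and then $\epsilon$ and $\eta$ small. By (F2) and (F3), with the stated probability,
$$\tfrac12I\le YY^\dagger\le4I,\qquad\sup_{\mathcal Z}\operatorname{Tr}(|z||Y|)\le\tfrac1{128}.$$
For $z\in\mathcal Z$, Hölder's inequality gives $\|zY^\dagger\|_1^2\le\|z\|_1\operatorname{Tr}(|z||Y|^2)\le\frac1{64}$. By homogeneity, for every $z$ and $B=z-WY$,
$$\tfrac12\|W\|_1\le\|WYY^\dagger\|_1\le\tfrac18\big(\|z\|_1+[z]_1/\epsilon\big)+2\|B\|_1 .$$
Insert $\|z\|_1\le2\|W\|_1+\|B\|_1$ and rearrange. ∎

**Lemma A3.** $\|W\|_1\le C\big([\operatorname{Im}X^*z]_1+\|z-WY\|_1\big)$.

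**Proof.** Condition on a tuple $Y$ satisfying Lemma A2 and $\|Y\|\le2$. The set
$$\mathcal Z=\{WY+B:\|W\|_1\le1,\ \|B\|_1\le\eta\}$$
has $\omega(\mathcal Z)\le\mathbb E\|gY^\dagger\|+\eta\,\mathbb E\|g\|\le C\eta$, because $Y$ has rank at most $N$.

Apply Lemma A1 to $X$ and $\mathcal Z$. If $\|W\|_1=1$ and $\|z-WY\|_1\le\eta$, then Lemmas A2 and A1 give $1\le C([\operatorname{Im}X^*z]_1+\eta)$. Fix $\eta=1/(2C)$. Then, whenever $\|W\|_1=1$, at least one of $\|z-WY\|_1$ and $[\operatorname{Im}X^*z]_1$ is at least $\eta$. ∎

### A.3 Detecting an operator from boundedly many corners

**Lemma A4.** *There is an absolute constant $L_0$ with the following property. For every $n$ there are projections $p_1,\dots,p_{L_0}\in M_n$ of rank $\lfloor n/2\rfloor$ such that*
$$\|W\|_1\le C\sum_{a,b}\|(p_a\otimes p_b)W(p_a^\perp\otimes p_b^\perp)\|_1$$
*whenever both partial traces of $W\in M_n\otimes M_n$ vanish.*

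**Proof.** For $n=1$ we have $W=0$, so let $n\ge2$. Let $\mathbb E_1$ be the trace-preserving conditional expectation onto $1\otimes M_n$. Quantum expanders [19] provide a bounded number of unitaries $V_i$, acting on the first factor, with
$$\|S-\mathbb E_1S\|_2^2\le C\sum_i\|V_iSV_i^*-S\|_2^2\quad\text{for all }S.$$
For the finitely many small $n$, the clock and shift matrices will do.

We transfer this gap to the trace norm by the usual Mazur-map argument. Suppose $\mathbb E_1W=0$ and $\|W\|_1=1$, and put $\gamma=\sum_i\|V_iW-WV_i\|_1$. By (F4), $\|\sqrt W-\mathbb E_1\sqrt W\|_2\le C\sqrt\gamma$. By (F4) again, $\|W-W_0\|_1\le C\sqrt\gamma$ for some $W_0\in1\otimes M_n$. Since $W=(1-\mathbb E_1)(W-W_0)$, this forces $\gamma\ge c$.

Up to a phase, each $V_i$ is a product of four reflections $2r-1$ [20]. So $\gamma$ is at most a constant times a sum of boundedly many terms $\|rWr^\perp\|_1$, where $r$ is a projection.

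Split each of $r$ and $r^\perp$ into at most three projections of rank at most $\lfloor n/2\rfloor$. For any two pieces $r'\le r$ and $r''\le r^\perp$, there is a projection $p$ of rank $\lfloor n/2\rfloor$ with $r'\le p$ and $r''\le p^\perp$. Collecting these projections gives
$$\|W\|_1\le C\sum_a\|(p_a\otimes1)W(p_a^\perp\otimes1)\|_1 .$$
Each operator on the right still has vanishing second partial trace. Apply the same inequality to it in the second factor. ∎

### A.4 The construction and part 1 of Proposition 1

Let $e\in\mathfrak A$ be a projection of rank $h_k=\lfloor d_k/2\rfloor$ in each block. The algebras $\mathfrak B_1=e\mathfrak Ae$, $\mathfrak B_2=e^\perp\mathfrak Ae^\perp$ and $\mathfrak B=\mathfrak B_1\oplus\mathfrak B_2$ are admissible for the trace $\tau$.

Take the projections of Lemma A4 in every block to obtain $p_1,\dots,p_{L_0}\in\mathfrak A$. For each pair $(a,b)$ choose unitaries $v,v'$ with $vev^*=p_a$ and $v'^*ev'=p_b^{T}$. Define
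$$\iota_{a,b,\pm}:\mathfrak B\to\mathfrak A,\qquad x\oplus y\mapsto v(x\pm y)v' .$$
Together with the identity map $\iota_0$ of $\mathfrak A$, these are $L=2L_0^2+1$ isometries $\iota_s$ that send unitaries to unitaries.

Let $U^0$ be a Haar tuple in $\mathfrak A$. For all $s\ne0$, let $U^s$ be one and the same Haar tuple $X\oplus Y$ in $\mathfrak B$. For a family $Z=(Z^s)$ of tuples in these algebras, put
$$J(Z)=\frac1L\sum_s\iota_sZ^sZ^{s\dagger}\iota_s^\dagger,\qquad\bar J=\mathbb E\,J(U).$$
Then $\bar J$ is balanced and independent of $M$, and $0\le\bar J\le3I$.

To prove part 1, take a unitary $S\in\mathfrak A$ and independent Haar unitaries $u,u'\in\mathfrak B$. Put
$$J_S=\mathbb E\,|uSu'\rangle\langle uSu'|,\qquad \alpha_k=\operatorname{tr}(e_kS_ke_kS_k^*).$$
By Schur's lemma, $J_S$ is scalar on each of the four corners into which $e$ divides a block. Its traces on these corners are $d_k$ times
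$$\alpha_k,\quad h_k-\alpha_k,\quad h_k-\alpha_k,\quad d_k-2h_k+\alpha_k .$$
So $J_S$ is an affine function of $(\alpha_k)$, and each $\alpha_k$ can be chosen freely in $[0,h_k]$.

The choice $S=1$ gives $\alpha_k=h_k$. The operator $I$ corresponds to $\alpha_k=h_k^2/d_k$, which lies in $[h_k/3,h_k]$. Hence $I=\frac13J_{S=1}+\frac23J_S$ for a suitable $S$.

For $s\ne0$, the $s$-th term of $\bar J$ is $J_{S=1}$ conjugated by $\mathsf L_v\mathsf R_{v'}$. Such a conjugation fixes $I$ and preserves mixtures of unitaries. The term with $s=0$ is $I$ itself. Averaging over $s$ proves part 1.

### A.5 Part 2 of Proposition 1

Let $M\ge C_0N$ with $C_0$ large. For $S\subset\mathcal I$ write $P_S=\sum_{k\in S}P_k$. There are at most $2^N$ such subsets. By a union bound, all of the following hold with probability greater than $\frac12$:

* each $U^s$ satisfies (A3) and $\|U^s\|\le2$;
* Lemma A3 holds for $(X,Y)$;
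* Lemma A3 holds for $(P_SU^0,P_{S^c}U^0)$, for every $S\subset\mathcal I$.

Give families $Z$ the norm $\max_s\max(\|Z^s\|,[Z^s]_\infty)$, and consider the quadratic map
$$\beta(Z,Z)=\big(\Pi J(Z),\ (Z^{s*}Z^s)_s\big).$$
Its values are pairs $(E,(H^s))$, with $E\in\mathcal V$ and $H^s$ Hermitian tuples. We norm them by $\max(\|E\|,\max_s[H^s]_\infty)$. The associated symmetric real bilinear form $\beta$ has norm at most $4$.

**Claim.** *Every $y$ in the target space equals $2\beta(U,Z)$ for some $Z$ of norm at most $C_1\|y\|$, where $C_1$ is absolute.*

*Dual form.* Every real linear functional on the target has the form
$$\psi(E,H)=\frac L2\operatorname{Tr}(WE)+\frac12\sum_s\tau_M(\Lambda^sH^s),$$
with $W\in\mathcal V$ and Hermitian tuples $\Lambda^s$. With $W_s=\iota_s^\dagger W\iota_s$ we have
$$\psi(2\beta(U,Z))=\sum_s\operatorname{Re}\operatorname{Tr}\big(Z^{s\dagger}(W_sU^s+U^s\Lambda^s)\big).$$
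Let $\gamma$ be the norm of this functional of $Z$. By the formula for the dual of a maximum of norms, there are decompositions
$$W_sU^s+U^s\Lambda^s=a^s+B^s,\qquad\sum_s\big([a^s]_1+\|B^s\|_1\big)=\gamma .$$
By the separation theorem, the claim follows once we show
$$\|W\|_1+\sum_s[\Lambda^s]_1\le C\gamma.\tag{A4}$$
Put $z^s=W_sU^s-B^s=a^s-U^s\Lambda^s$. Then
$$[\operatorname{Im}U^{s*}z^s]_1\le\gamma,\qquad\|z^s-W_sU^s\|_1\le\gamma.\tag{A5}$$

*Diagonal blocks of $W$.* Fix $(a,b)$. The $\mathfrak B_1$-components of $W_{a,b,\pm}(X\oplus Y)$ are $W_{11}X\pm W_{12}Y$, with the same $W_{11}$ and $W_{12}$ for both signs. Let $\zeta$ be half the difference of the $\mathfrak B_1$-components of $z^{a,b,+}$ and $z^{a,b,-}$. By (A5),
$$[\operatorname{Im}X^*\zeta]_1\le\gamma,\qquad\|\zeta-W_{12}Y\|_1\le\gamma .$$
Lemma A3 gives $\|W_{12}\|_1\le C\gamma$.

Up to isometries, $W_{12}$ is a corner of $W$ whose $k$-th diagonal block is $(p_a\otimes p_b)P_kWP_k(p_a^\perp\otimes p_b^\perp)$. Passing to diagonal blocks does not increase the trace norm. Lemma A4 therefore yields
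$$\sum_k\|P_kWP_k\|_1\le C\gamma .$$

*Off-diagonal blocks of $W$.* Put $W'=W-\sum_kP_kWP_k$, so that $\|z^0-W'U^0\|_1\le C\gamma$. Apply Lemma A3 to the tuple $P_Sz^0$ and the map $P_SW'P_{S^c}$. Together with the triangle inequality, this gives for every $S$
$$\|P_SW'\|_1\le C\big(\gamma+\|P_SW'P_S\|_1\big).\tag{A6}$$

We remove the last term by a standard decoupling. Let $S$ contain each index independently with probability $\sigma$, and let $T$ be an independent, uniformly random subset of $\mathcal I$. Since $W'$ has no diagonal blocks,
$$P_SW'P_S=4\,\mathbb E_T\,P_{S\cap T}W'P_{S\setminus T}.$$
For fixed $T$, the sets $S\cap T$ and $S\setminus T$ are independent. For any fixed operator $V$, concavity gives
$$\mathbb E\|VP_{S\setminus T}\|_1=\mathbb E\operatorname{Tr}(VP_{S\setminus T}V^\dagger)^{1/2}\le\sqrt\sigma\,\|V\|_1 .$$
Hence $\mathbb E\|P_SW'P_S\|_1\le4\sqrt\sigma\,\mathbb E\|P_SW'\|_1$.

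Take $\sigma$ to be a small absolute constant. Averaging (A6) then gives $\mathbb E\|P_SW'\|_1\le C\gamma$. Since $\mathbb EP_S=\sigma I$, we obtain $\|W'\|_1\le C\gamma$, and so $\|W\|_1\le C\gamma$.

*The multipliers.* By (A5) we now have $\|z^s\|_1\le C\gamma$, and (A3) gives $[z^s]_1\le C\gamma$. Thus $[\Lambda^s]_1\le[z^s]_1+[a^s]_1\le C\gamma$. This proves (A4) and the claim.

*Solving the quadratic equation.* We use the iteration of Graves [21]. Let $\|y\|\le c_2:=1/(32C_1^2)$ and $Z_0=0$. Put
$$r_i=y-2\beta(U,Z_i)-\beta(Z_i,Z_i),$$
and let $Z_{i+1}-Z_i$ be a preimage of $r_i$ given by the claim. Then $r_{i+1}=-\beta(Z_{i+1}-Z_i,Z_{i+1}+Z_i)$. By induction, $Z_i$ has norm at most $2C_1\|y\|$ and $\|r_{i+1}\|\le\|r_i\|/2$. The limit $Z$ satisfies
$$\beta(U+Z,U+Z)=\beta(U,U)+y .$$

Take $y=(E',0)$. The second component says that all $LM$ entries of $U+Z$ are unitary. Consequently $J(U+Z)-J(U)$ lies in $\mathcal V$, and the first component says that it equals $E'$.

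Finally, enlarge $C_0$, which does not change $C_1$. By (F2) we may then also require $\|J(U)-\bar J\|\le c_2/2$. For $E\in\mathcal V$ with $\|E\|\le c_0:=c_2/2$, the choice $E'=\bar J+E-J(U)$ gives $J(U+Z)=\bar J+E$. This is a uniform mixture of $LM$ unitaries. ∎
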